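\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Off-Diagonal Long-Range Order and Mass Flow in Bose Liquids:\\
Nonclassical Inertia and Quantized Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing derivations of irrotational flow and quantized circulation from
off-diagonal long-range order concern the condensate wave-function. We prove
corresponding statements for the free energy and mass current of the whole
liquid. If the one-particle density matrix of a rotating ring has a single
macroscopic eigenvalue, the free-energy barrier between quantized circulations
diverges in units of $k_BT$. For bounded repulsive forces of any strength we
also show that the superfluid density controls the response of this density
matrix at every fixed distance, uniformly in the volume and down to zero
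temperature. Consequently, long-range order implies a positive superfluid
density, and a finite stiffness against slowly varying rotational flows,
unless the long-wavelength noncondensed particles are dragged anomalously by
the walls.
\end{abstract}
\maketitle

Penrose and Onsager \cite{po} identified Bose-Einstein condensation in an
interacting liquid with off-diagonal long-range order (ODLRO) in the
one-particle reduced density matrix $\rho_1$. Yang \cite{yang} proposed that
such order underlies both superfluidity and superconductivity. Sewell
\cite{sewell} and Nieh, Su and Zhao \cite{nsz} deduced the Meissner effect and
flux quantization from it by gauge covariance. Su and Suzuki \cite{ss} adapted
the argument to Bose liquids and arrived at irrotational flow and quantized
circulation, and Sewell and Wreszinski \cite{sw} later gave an
operator-algebraic form of the quantization rule. For Bose liquids these are
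statements about the condensate wave-function. The experiment of Hess and
Fairbank \cite{hf}, however, measures the motion of all the particles, and
gauge covariance does not prevent the noncondensed ones from cancelling the
lag of the condensate. Indeed, the proportionality of the condensate and
superfluid currents is left as a conjecture in Ref.~\cite{sw}. Physical
arguments for a link have been given in Refs.~\cite{ks,leg73,shi,het}. The
closest to our work is that of Shi \cite{shi}, who infers from the dependence
of $\rho_1$ on the rotation speed that the partition function depends on it
too, a step which needs proof. The rigorous lower bounds on the superfluid
density known to us concern special regimes, such as the Gross-Pitaevskii
limit \cite{lsy}, while the general bounds \cite{leg70,ptr} are upper bounds.
Does ODLRO constrain the flow of the liquid itself?

In this paper we give three answers. Theorem 1 assumes only ODLRO with a
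single condensate, as in Ref.~\cite{ss}, and proves that the liquid cannot
simply follow its container. Theorem 2 is a lower bound on the superfluid
stiffness which assumes nothing about the phase of the system. Theorem 3
deduces from it a positive superfluid density and the quantization of
circulation, under ODLRO and an explicit condition on the noncondensed
particles. The ingredient added to gauge covariance is the positivity of the
Feynman path weights for bosons.

Consider spinless bosons on a three-dimensional torus $\Lambda$ of side $L$,
with $\hbar=m=1$. In the frame of walls moving with drift velocity ${\bf A}$,
\begin{equation}
K_{\bf A}=\sum_j\Big\{\tfrac12[{\bf p}_j-{\bf A}({\bf x}_j)]^2
+U({\bf x}_j)-\mu\Big\}+\sum_{i<j}V({\bf x}_i-{\bf x}_j).
\end{equation}
We assume $|U|\le U_1$ and $0\le V\le V_1$, with $V$ radial, $V=0$ beyond a
distance $r_1$, and $V\ge V_0>0$ within a distance $r_0$. None of these
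constants need be small. Put
$Z({\bf A})=\Tr e^{-\beta K_{\bf A}}=e^{-\beta F({\bf A})}$, the trace being
over Fock space, and $K=K_0$. Unlabelled quantities refer to ${\bf A}=0$. The
density is $\rho=\langle N\rangle/L^3$, and $n_{\bf k}$ is the mean occupation
of the plane wave ${\bf k}$. A rotating ring corresponds to
${\bf A}=v{\bf e}_1$, and we then use the circulation $\Phi=vL$ as the
argument.

A gradient in ${\bf A}$ can be gauged away, so we consider smooth periodic
fields ${\bf a}$ with $\nabla\cdot{\bf a}=0$ and $|{\bf a}|\le1$. Write
$\|{\bf a}\|^2=\int|{\bf a}|^2$ and
$J=\sum_j{\bf a}({\bf x}_j)\cdot{\bf p}_j$. The stiffness against the drift
${\bf a}$ is
\begin{equation}
Q[{\bf a}]=\frac{d^2F(\epsilon{\bf a})}{d\epsilon^2}\Big|_{\epsilon=0}
=\Big\langle\sum_j|{\bf a}({\bf x}_j)|^2\Big\rangle-\beta(J,J),
\label{Q}
\end{equation}
where $(B,B')=\int_0^1\langle e^{s\beta K}Be^{-s\beta K}B'\rangle ds$ is the
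Duhamel product. Thus $Q$ is the deficit of the inertia from its classical
value, and $Q[{\bf e}_1]/L^3$ is the superfluid density.

By the Feynman-Kac formula \cite{gin}, $Z(0)$ is an integral with positive
weights over Brownian paths $\gamma_j(t)$, $0\le t\le\beta$, whose end points
are a permutation of their starting points. Let $\E$ denote the normalized
average. A drift $\epsilon{\bf a}$ multiplies the weight by
$e^{-i\epsilon X}$, where $X=\sum_j\int{\bf a}(\gamma_j)\circ d\gamma_j$. Time
reversal changes the sign of $X$, so that \cite{pc}
\begin{equation}
Z(\epsilon{\bf a})/Z(0)=\E\cos\epsilon X,\qquad Q[{\bf a}]=\beta^{-1}\E X^2.
\label{QX}
\end{equation}
For ${\bf a}={\bf e}_1$ one has $X=LW$, with $W$ the winding number.

We begin with the ring. Let $\lambda_0(\Phi)\ge\lambda_1(\Phi)$ be the two
largest eigenvalues of $\rho_1$, counted with multiplicity.

\medskip\noindent{\bf Theorem 1.} {\it Let $U=0$ and $0<\delta<\pi$. If
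$\lambda_0(\Phi)-\lambda_1(\Phi)\ge g_0\langle N\rangle$ with $g_0>0$ for all
$0\le\Phi\le\pi-\delta$, then}
\begin{equation}
\max_\Phi\,\beta[F(\Phi)-F(0)]\ge\ln\Big(\frac{g_0}{4}\ln\frac\pi\delta\Big).
\label{barrier}
\end{equation}
{\it In particular, suppose that for some $g_0>0$ and every $\delta$ one has
$\lambda_0\ge2g_0\langle N\rangle$ and $\lambda_1=o(\langle N\rangle)$ as
$L\to\infty$, uniformly on $[0,\pi-\delta]$. Then the left side of
Eq.~(\ref{barrier}) tends to infinity.}\medskip

To prove this, set $f(\Phi)=Z(\Phi)n_0(\Phi)/Z(0)$ for all real $\Phi$. The
Feynman-Kac formula writes $Z(\Phi)n_0(\Phi)$ as an integral with positive
weights over configurations with one open line. The drift enters only through
$e^{-i\Phi\xi}$, where $L\xi$ is the total displacement of all paths along
${\bf e}_1$. Since $f$ is real,
\begin{equation}
f(\Phi)=\int\cos(\Phi\xi)\,\nu(d\xi),\qquad\nu\ge0,\quad\nu(\mathbb R)=n_0(0).
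\end{equation}
Let ${\bf q}=2\pi{\bf e}_1/L$. The gauge transformation
$\exp(i{\bf q}\cdot\sum_j{\bf x}_j)$ gives $Z(\Phi-2\pi)=Z(\Phi)$ \cite{by}
and $n_0(\Phi-2\pi)=n_{\bf q}(\Phi)$. As $f$ is even,
$f(\pi+t)=Z(\pi-t)n_{\bf q}(\pi-t)/Z(0)$. On the other hand,
\[
f(\pi-t)-f(\pi+t)=2\int\sin(\pi\xi)\sin(t\xi)\,\nu(d\xi).
\]
We now use the classical fact that the Fourier transform of a finite measure
cannot jump, in the form
$|\int_\delta^\pi\sin(t\xi)\,dt/t|\le{\rm Si}(\pi)<2$. Integrating the last
equation against $dt/t$, we get
\begin{equation}
\int_0^{\pi-\delta}\frac{Z(\Phi)}{Z(0)}\,
\frac{n_0(\Phi)-n_{\bf q}(\Phi)}{\pi-\Phi}\,d\Phi\le4n_0(0)\le4\langle N\rangle.
\label{sum}
\end{equation}
For $U=0$ the eigenvalues of $\rho_1$ are the $n_{\bf k}$. The function
$n_0-\max_{{\bf k}\ne0}n_{\bf k}$ is continuous in $\Phi$. It has no zero on
$[0,\pi-\delta]$, because $\lambda_0$ is simple there. It is nonnegative at
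$\Phi=0$, where the kernel of $\rho_1$ is nonnegative. Hence $n_0=\lambda_0$
on the whole interval, that is, the condensate stays at rest, and
$n_0-n_{\bf q}\ge g_0\langle N\rangle$. Equation (\ref{sum}) then gives
$\min Z(\Phi)/Z(0)\le4/[g_0\ln(\pi/\delta)]$, which is Eq.~(\ref{barrier}).
The last assertion follows by letting $L\to\infty$ and then $\delta\to0$.

The point $\Phi=\pi$ had to be excluded because $n_0(\pi)=n_{\bf q}(\pi)$ by
symmetry. Since $-\partial F/\partial v$ is the momentum of the liquid
relative to the walls, Theorem 1 establishes a persistent mass current. By
Eq.~(\ref{QX}), $Z(\Phi)/Z(0)\ge1-2\,{\rm Prob}(W\ne0)$. So ODLRO in the above
sense also forces exchange cycles to wind around the ring with probability at
least $1/2-o(1)$.

To reach an extensive effect we must connect the current, which depends on
$\rho_1$ near the diagonal, with $\rho_1$ at large distances. Fix a smooth
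radial probability density $\kappa$ supported in the unit ball, with Fourier
transform $\hat\kappa$, and put
$\kappa_R({\bf l})=R^{-3}\kappa({\bf l}/R)$. Define
\begin{equation}
c({\bf x},{\bf l})=-{\bf a}({\bf x}+{\bf l}/2)\cdot\nabla\kappa_R({\bf l}),\qquad
(b\varphi)({\bf x})=\int c({\bf x},{\bf l})\varphi({\bf x}+{\bf l})\,d{\bf l},
\qquad J_R=-i\sum_jb_j.
\end{equation}
The operator $b$ is real and antisymmetric, with
$\|b\|\le\|\nabla\kappa_R\|_1$. The Hermitian operator $J_R$ is the current
carried by wavelengths longer than $R$. For ${\bf a}={\bf e}_1$ it equals
$\sum_jp_{j1}\hat\kappa(R{\bf p}_j)$, and we denote by $J_R^\Phi$ the same sum
with ${\bf p}_j$ replaced by ${\bf p}_j-v{\bf e}_1$. The classical inertia of
these wavelengths is
\begin{equation}
I_R=\iint c({\bf x},{\bf l})\;{\bf l}\cdot{\bf a}({\bf x}+{\bf l}/2)\,
\rho_1({\bf x}+{\bf l},{\bf x})\,d{\bf l}\,d{\bf x}.
\end{equation}

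\medskip\noindent{\bf Theorem 2.} {\it Fix $R,\beta_0>0$. There is a constant
$C$, depending only on $R,\beta_0,\kappa,V,U_1$ and $\mu$, such that for all
large $L$, all $\beta\ge\beta_0$, all ${\bf a}$ as above and all $\Phi$,}
\begin{eqnarray}
|I_R-\beta(J_R,J)|&\le&C\sqrt{L^3Q[{\bf a}]}+CL^3\|\nabla{\bf a}\|_\infty,
\label{main1}\\
\frac{Z(\Phi)}{Z(0)}\,\langle J_R^\Phi\rangle_\Phi^2&\le&CL^3/\beta.
\label{main2}
\end{eqnarray}\medskip

We shall represent $J_R$ by a random variable on the closed paths, show that
its variance is only of order $L^3$, and apply the Schwarz inequality. Divide
$[0,\beta]$ into $M=2\lceil\beta/\beta_0\rceil$ windows of length
$\tau=\beta/M\in[\beta_0/4,\beta_0/2]$. Until further notice $\gamma_j$ means
the segment in the first window, lifted to $\mathbb R^3$, and
${\bf z}_j=\gamma_j(\tau)-\gamma_j(0)$. Constants $C$ may change from line to
line, but never depend on $L$, $\beta$, ${\bf a}$ or $\Phi$.

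Two a priori bounds are needed. Partition $\Lambda$ into equal cubes $\Delta$
of side between $r_0/8$ and $r_0/4$, and let $N_\Delta$ count the particles in
$\Delta$. For every fixed $\lambda>0$,
\begin{equation}
\E\,e^{\lambda N_\Delta}\le C.
\label{loc}
\end{equation}
Next, let $\Psi\ge0$ be a function of one segment whose mean over a free
Brownian bridge with displacement ${\bf z}$ is at most
$e^{\lambda|{\bf z}|}$, for every starting point. Then
\begin{equation}
\E\sum_j\Psi(\gamma_j)\le CL^3.
\label{one}
\end{equation}
Bounds like Eq.~(\ref{loc}) are due to Ruelle and Park \cite{rp}. We include a
proof to obtain the uniformity required here.

Since $V\ge0$, the weight increases if we drop the interaction of $k$ chosen
segments with the others. For any $\Psi\ge0$ this gives
\begin{equation}
\E\sum_{j_1,\dots,j_k\ {\rm distinct}}\Psi(\gamma_{j_1},\dots,\gamma_{j_k})
\le C^k\int_{\Lambda^k}dx\;
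\E^0_x\big[\Psi(\gamma)\,e^{-{\cal V}_\tau}\,\Gamma_k(x,\gamma(\tau))\big].
\label{remove}
\end{equation}
Here $\E_x^0$ refers to $k$ free Brownian motions starting at $x$,
${\cal V}_s$ is their mutual interaction integrated up to time $s$, and
\[
\Gamma_k(x,y)=Z^{-1}\Tr\big[e^{-(\beta-\tau)K}\psi^\dagger({\bf x}_1)\cdots
\psi^\dagger({\bf x}_k)\,e^{-\tau K}\psi({\bf y}_k)\cdots\psi({\bf y}_1)\big]\ge0,
\]
with $\psi$ the Bose field. H\"older's inequality in an eigenbasis of $K$
yields, for $B=\psi(g)^k$ and any $g\in L^2(\Lambda)$,
\begin{equation}
Z^{-1}\Tr\big[e^{-(\beta-\tau)K}B^\dagger e^{-\tau K}B\big]
\le\langle B^\dagger B\rangle^{1-\tau/\beta}\langle BB^\dagger\rangle^{\tau/\beta}
\le\langle BB^\dagger\rangle.
\label{holder}
\end{equation}

Let $u_k^k=\max_\Delta\E[N_\Delta(N_\Delta-1)\cdots(N_\Delta-k+1)]$. This is
finite for each $L$, because the interaction grows quadratically in $N$. We
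have $(\E N_\Delta^k)^{1/k}\le u_k+k$. In Eq.~(\ref{remove}) take $\Psi$ to be
the indicator that all $k$ segments start in $\Delta$, and retain the
interaction only up to a time $s\le\beta_0/8$. Let $p_t$ be the heat kernel.
By the Markov property at time $s$ and the Schwarz inequality, the weighted
density of the end points is at most
$\omega_k(s)^{1/2}\prod_ig({\bf y}_i)$, where
\[
\omega_k(s)=\sup_{x\in\Delta^k}\E_x^0e^{-2{\cal V}_s},\qquad
g({\bf y})=1_\Delta({\bf y})+\sup_{{\bf x}\in\Delta}
\big[\|p_{\tau/2}\|_\infty\,p_\tau({\bf x},{\bf y})\big]^{1/2}.
\]
The function $g$ has Gaussian decay, so
$\sum_{\Delta'}\sup_{\Delta'}g\le C$. Let $P_s$ be the probability that a
Brownian particle moves farther than $r_0/4$ before time $s$. Either at least
half of the particles do so, or more than half stay within $r_0$ of one
another. Therefore
\[
\omega_k(s)\le2^kP_s^{k/2}+e^{-V_0sk(k-2)/4},
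\]
and $\inf_s\omega_k(s)^{1/k}\to0$ as $k\to\infty$.

Since $\Gamma_k\ge0$ and $1_\Delta\le g$, the remaining integral is bounded by
Eq.~(\ref{holder}). Normal ordering, together with the one-particle operator
inequality $|g\rangle\langle g|\le\|g\|_1\,g({\bf x})$, gives
\[
\langle BB^\dagger\rangle=\sum_{i=0}^k\binom ki^2(k-i)!\,\|g\|_2^{2(k-i)}
\langle\psi^\dagger(g)^i\psi(g)^i\rangle
\le\E\Big(\|g\|_1\sum_jg({\bf x}_j)+k\|g\|_2^2\Big)^k.
\]
By Minkowski's inequality this is at most $C^k(u_k+k)^k$. Thus
$u_k\le\epsilon_k(u_k+k)$, with $\epsilon_k\to0$ independent of $L$ and
$\beta$. Hence $u_k\le2\epsilon_kk$ for $k\ge k_0$, while
$u_k\le u_{k_0}+k_0$ for $k<k_0$. Equation (\ref{loc}) follows from
$\E(1+t)^{N_\Delta}\le\sum_k(tu_k)^k/k!$.

For Eq.~(\ref{one}) take $k=1$ and use
$p_\tau({\bf z})e^{\lambda|{\bf z}|}\le Cp_{2\tau}({\bf z})$ on $\mathbb R^3$.
Expanding $p_{2\tau}$ in plane waves and applying Eq.~(\ref{holder}), we bound
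the left side by $C\sum_{\bf k}e^{-\tau k^2}(n_{\bf k}+1)\le CL^3$.

We can now represent $J_R$. Inserting $e^{i{\bf l}\cdot{\bf p}_j}$ at time
zero moves the starting point of path $j$ by ${\bf l}$. As in the
displaced-path estimator of $\rho_1$ \cite{cep}, we write the moved segment as
$\gamma_j^{\bf l}(t)=\gamma_j(t)+(1-t/\tau){\bf l}$. By the Cameron-Martin
formula its weight relative to that of $\gamma_j$ is
\begin{equation}
m_j({\bf l})=\exp\Big[\frac{{\bf l}\cdot{\bf z}_j}{\tau}-\frac{l^2}{2\tau}
-S_j({\bf l})\Big],
\end{equation}
where $S_j$ is the change in the time-integrated potential energy. Inserting
$iJ_R$ at the start of the window is therefore equivalent to multiplying the
weight by
\begin{equation}
Y=\sum_jy_j,\qquad y_j=\int c(\gamma_j(0),{\bf l})\,m_j({\bf l})\,d{\bf l}.
\end{equation}
Let $w_{ij}$ be the time in the window during which $\gamma_i$ and $\gamma_j$
are within a distance $r_1+2R$ on the torus, and let
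$w_j=\sum_{i\ne j}w_{ij}$. For $|{\bf l}|\le R$,
\[
m_j({\bf l})\le\Xi_j\equiv\exp\big(R|{\bf z}_j|/\tau+2U_1\tau+V_1w_j\big).
\]
Jensen's inequality in the time variable bounds $e^{\lambda w_j}$ by the time
average of an exponential of the number of neighbours of particle $j$. Only
boundedly many cubes contribute to this number, so Eq.~(\ref{loc}) and
H\"older's inequality give $\E\sum_je^{\lambda w_j}\le CL^3$. With
Eq.~(\ref{one}) it follows that, for each fixed $n$,
\begin{equation}
\E\sum_j\Xi_j^n(1+w_j)\le CL^3.
\label{mom}
\end{equation}

In particular $\E\sum_jy_j^2\le CL^3$. The cross terms of $Y^2$ are of order
$L^6$ in number, and the essential point is that their main part has a sign.
When two different segments are moved, the relative weight is
$m_i({\bf l})m_j({\bf l}')e^{-S_{ij}}$, with
\[
S_{ij}=\int_0^\tau\big[V(\gamma_i^{\bf l}-\gamma_j^{{\bf l}'})
-V(\gamma_i^{\bf l}-\gamma_j)-V(\gamma_i-\gamma_j^{{\bf l}'})
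+V(\gamma_i-\gamma_j)\big]dt.
\]
Here $|S_{ij}|\le2V_1w_{ij}\le2V_1\tau$, so $|1-e^{-S_{ij}}|\le Cw_{ij}$. The
doubly moved weight represents the operator $b_ib_j$. Hence
\[
\E\sum_{i\ne j}y_iy_j\le\Big\langle\sum_{i\ne j}b_ib_j\Big\rangle
+C\,\E\sum_{i\ne j}\Xi_i\Xi_jw_{ij}.
\]
The first term equals
$-\langle J_R^2\rangle-\langle\sum_jb_j^2\rangle\le\|b\|^2\langle N\rangle$.
The second is at most $C\,\E\sum_j\Xi_j^2w_j$. By Eq.~(\ref{mom}),
$\E Y^2\le CL^3$.

Let $Y_s$ be the same variable for window number $s$. For $s\ne s'$ and
$t=|s-s'|\tau$,
\[
\E\,Y_sY_{s'}=-Z^{-1}\Tr\big[J_Re^{-tK}J_Re^{-(\beta-t)K}\big]\le0.
\]
So if $Y'$ and $Y''$ are the averages of $Y_s$ over the first and the last
$M/2$ windows, then
\begin{equation}
\E\,Y'^2=\E\,Y''^2\le\frac2M\,\E Y^2\le CL^3/\beta.
\label{var}
\end{equation}

To obtain Eq.~(\ref{main2}), take ${\bf a}={\bf e}_1$. In the drift
$v{\bf e}_1$ a moved segment gains the extra phase $e^{ivl_1}$. This cancels
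the factor $e^{-ivl_1}$ arising from ${\bf p}_j-v{\bf e}_1$ in $J_R^\Phi$.
Thus, for $s\ne s'$,
\[
-\E\,Y_sY_{s'}e^{-ivX}
=\frac{\Tr[J_R^\Phi e^{-tK_\Phi}J_R^\Phi e^{-(\beta-t)K_\Phi}]}{Z(0)}
\ge\frac{Z(\Phi)}{Z(0)}\langle J_R^\Phi\rangle_\Phi^2,
\]
since the same trace with $J_R^\Phi-\langle J_R^\Phi\rangle_\Phi$ in place of
$J_R^\Phi$ is nonnegative. Averaging $s$ and $s'$ over the two halves bounds
the right side by $\E|Y'Y''|$, and Eq.~(\ref{var}) gives Eq.~(\ref{main2}).

For general ${\bf a}$, moving segment $j$ changes $X$ by an amount which we
write as $-{\bf l}\cdot{\bf a}(\gamma_j(0)+{\bf l}/2)+\eta_j({\bf l})$.
Differentiating the path representation of
$\Tr J_Re^{-\beta K_{\epsilon{\bf a}}}$ at $\epsilon=0$, we find the identity
\begin{equation}
I_R-\beta(J_R,J)=\E\,YX
+\E\sum_j\int c(\gamma_j(0),{\bf l})\,m_j({\bf l})\,\eta_j({\bf l})\,d{\bf l}.
\label{ident}
\end{equation}
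Cyclic invariance in time gives $\E\,YX=\E\,Y'X$. By Eqs.~(\ref{QX}) and
(\ref{var}) its modulus is at most $C\sqrt{L^3Q[{\bf a}]}$. The remainder is
\[
\eta_j=\int_0^\tau[{\bf a}(\gamma_j^{\bf l})-{\bf a}(\gamma_j)]\circ d\gamma_j
-\frac1\tau\int_0^\tau{\bf l}\cdot
[{\bf a}(\gamma_j^{\bf l})-{\bf a}(\gamma_j(0)+{\bf l}/2)]\,dt.
\]
The first integrand is divergence free, so the integral is an It\^o integral,
and it is bounded by $R\|\nabla{\bf a}\|_\infty$. On a bridge with
displacement ${\bf z}$, the root mean square of the drift at time $t$ is at
most $|{\bf z}|/\tau+\sqrt{3/(\tau-t)}$, which is integrable. The second
integrand is at most
$R\|\nabla{\bf a}\|_\infty(R+|\gamma_j(t)-\gamma_j(0)|)$. The bridge mean of
$\eta_j^2$ is therefore at most $C\|\nabla{\bf a}\|_\infty^2(1+z^2)$. By
Eqs.~(\ref{one}) and (\ref{mom}) and the Schwarz inequality, the last term of
Eq.~(\ref{ident}) is bounded by $CL^3\|\nabla{\bf a}\|_\infty$. This completes
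the proof of Theorem 2.

Let us see what the theorem says in the presence of ODLRO. Suppose either that
${\bf a}={\bf e}_1$, with $U$ arbitrary, or that $U=0$, with ${\bf a}$
arbitrary. In the second case $\rho_1$ depends only on ${\bf l}$ and has cubic
symmetry. In both cases a Fourier transformation gives
\begin{equation}
\frac{I_R}{\|{\bf a}\|^2}=\frac1{L^3}\sum_{\bf k}n_{\bf k}\,\chi(R{\bf k}),
\qquad\chi({\bf k})=\frac{\partial}{\partial k_1}[k_1\hat\kappa({\bf k})].
\label{IR}
\end{equation}
The function $\chi$ is continuous, vanishes at infinity, and has $\chi(0)=1$.
The condensate thus contributes fully to $I_R$ for every $R$.

By contrast, $\nabla\cdot{\bf a}=0$ implies that $b$ and its adjoint
annihilate the constant function. So $J_R$ contains no creation or
annihilation operator of the mode ${\bf k}=0$. This is the form that the
irrotationality of the condensate takes here. The coefficient
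\begin{equation}
D_R=\beta(J_R,J)/\|{\bf a}\|^2
\end{equation}
therefore measures the drag, per unit wall velocity, of the noncondensed
particles with wavelengths longer than $R$. In a two-fluid picture one expects
it to vanish as $R\to\infty$. We need only that it stay below the condensate
density.

\medskip\noindent{\bf Theorem 3.} {\it (a) In either of the two cases above,
let $\beta\ge\beta_0$, $\liminf\|{\bf a}\|^2/L^3>0$ and
$\|\nabla{\bf a}\|_\infty\to0$ as $L\to\infty$. Assume ODLRO in the form
$\liminf n_0/L^3\ge\rho_0>0$, and assume}
\begin{equation}
\liminf_{R\to\infty}\,\limsup_{L\to\infty}D_R<\rho_0.
\label{cond}
\end{equation}
{\it Then $\liminf_{L\to\infty}Q[{\bf a}]/\|{\bf a}\|^2>0$. Condition
(\ref{cond}) holds, in particular, if the liquid at rest satisfies}
\begin{equation}
\liminf_{R\to\infty}\,\limsup_{L\to\infty}
\rho\beta\langle J_R^2\rangle/\|{\bf a}\|^2<\rho_0^2.
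\label{static}
\end{equation}
{\it (b) Let $0<|\Phi|<\pi$ and $n_0(\Phi)\ge\rho_0L^3$. Suppose that, for
some fixed $R$ and $\theta<1$, the modes ${\bf k}\ne0$ contribute at most
$\theta\rho_0L^3|v|$ in modulus to $\langle J_R^\Phi\rangle_\Phi$. Then, for
large $L$ and $\beta\ge\beta_0$,}
\begin{equation}
\frac{Z(\Phi)}{Z(0)}\le\frac{C}{(1-\theta)^2\rho_0^2\,\Phi^2\beta L}.
\label{quant}
\end{equation}\medskip

For part (a), suppose that $Q/L^3\to0$ along a sequence of volumes. The
measures $L^{-3}\sum_{\bf k}n_{\bf k}\delta_{\bf k}$ have bounded mass by
Eq.~(\ref{loc}). Along a subsequence they converge vaguely to a finite measure
$\sigma$ with $\sigma(\{0\})\ge\rho_0$. Equations (\ref{main1}) and (\ref{IR})
then give $D_R\to\int\chi(R{\bf k})\,d\sigma$ for each fixed $R$. As
$R\to\infty$ this integral tends to $\sigma(\{0\})$ by dominated convergence,
contradicting Eq.~(\ref{cond}).

Next, $Q\ge0$ and Eq.~(\ref{Q}) give $\beta(J,J)\le\rho\|{\bf a}\|^2$. The
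Schwarz inequality for the Duhamel product and
$(J_R,J_R)\le\langle J_R^2\rangle$ then yield
$D_R^2\le\rho\beta\langle J_R^2\rangle/\|{\bf a}\|^2$. Hence
Eq.~(\ref{static}) implies Eq.~(\ref{cond}).

For part (b), the condensate contributes
$-n_0(\Phi)v\hat\kappa(Rv{\bf e}_1)$ to $\langle J_R^\Phi\rangle_\Phi$, and
$\hat\kappa(Rv{\bf e}_1)\to1$. For large $L$ we thus have
$|\langle J_R^\Phi\rangle_\Phi|\ge\frac12(1-\theta)\rho_0L^2|\Phi|$, and
Eq.~(\ref{main2}) gives Eq.~(\ref{quant}).

Part (a) is the property of irrotational flow for the liquid as a whole.
Gradient drifts cost no free energy, whereas a slowly varying solenoidal drift
meets a stiffness proportional to the volume. For ${\bf a}={\bf e}_1$ it is
the Hess-Fairbank effect with a nonzero superfluid fraction, in an arbitrary
bounded external potential. Part (b) is the quantization of circulation in the
thermodynamic sense of Byers and Yang \cite{by}. When its hypothesis holds for
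all $0<|\Phi|<\pi$, the weight $Z(\Phi)/Z(0)$ tends to zero there, while it
equals one at the multiples of $2\pi$, that is, of $h/m$.

The table compares these results with the earlier ones.

\begin{center}
\begin{tabular}{l|l|l}
\hline
&Assumed&Obtained\\ \hline
Refs.~\cite{ss,sw}&ODLRO and spatial symmetry&Phase of the condensate\\
Theorem 1&ODLRO with one condensate&Divergent barrier, mass current\\
Theorem 2&Bounded repulsive forces only&Stiffness controls response of $\rho_1$\\
Theorem 3&ODLRO, no anomalous drag&Extensive stiffness, quantization\\ \hline
\end{tabular}
\end{center}

Several remarks delimit what has been shown.

(1) We have not derived condition (\ref{cond}), or its analog in part (b),
from ODLRO. What Theorem 3(a) proves without it is an alternative: a condensed
liquid is superfluid, or else noncondensed particles of arbitrarily long
wavelength make up the entire lag of the condensate. Some additional condition
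is to be expected. Izuyama \cite{izu} argued that ODLRO alone is insufficient,
and in a one-dimensional random potential complete condensation can coexist
with an arbitrarily small superfluid fraction \cite{kmsy}. Nor have we
verified the hypotheses of Theorems 1 and 3 for a particular interacting
liquid. Condensation at rest has recently been announced for the dilute gas
\cite{oai}.

(2) For the ring at fixed temperature, Eq.~(\ref{static}) follows from a mild
infrared bound. Suppose the occupation operators satisfy
$\sum_{{\bf k}'\ne0}|{\rm Cov}(\hat n_{\bf k},\hat n_{{\bf k}'})|
\le C(1+k^{-s})$ for ${\bf k}\ne0$, with $0\le s<5$. Then
$\limsup_L\langle J_R^2\rangle/L^3=O(R^{s-5})$, because $\langle J_R\rangle=0$
and the covariance matrix is bounded by the diagonal matrix of its absolute
row sums. The condensed ideal gas has $s=4$.

(3) Fragmented condensates, which were left open in Ref.~\cite{ss}, are
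allowed to the following extent. Theorem 1 requires a macroscopic gap between
$\lambda_0$ and $\lambda_1$, and $\lambda_1$ may itself be macroscopic.
Theorem 3(a) makes no assumption on the number of macroscopic eigenvalues.
Equations (\ref{sum}), (\ref{main1}) and (\ref{main2}) hold in finite volume.

(4) The proof of Theorem 1 uses only positive weights, gauge covariance and
translation invariance. It therefore also covers hard cores, attractive tails,
the canonical ensemble and other dimensions, provided $Z$ is finite. Theorem 2
uses the boundedness of $V$, and its constant grows rapidly with $R$, so it
gives no useful numerical value for helium. The lower bounds on the barrier in
Eqs.~(\ref{barrier}) and (\ref{quant}) diverge, but much more slowly than the
expected order $L$.

\end{document}
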